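\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[]{Tensor modules and the Sierra--Walton conjecture for Lie superalgebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

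\begin{abstract}
In this paper, we use tensor modules to decide when a Lie superalgebra of vector fields has a noetherian enveloping algebra. Let $L$ be any subalgebra of the Witt superalgebra $W_{m,n}$ or, more generally, any Lie superalgebra of derivations of a finitely generated supercommutative superalgebra. We prove that $U(L)$ is noetherian if and only if $L$ is finite-dimensional. The same holds for formal and for holomorphic vector fields. This establishes the Sierra--Walton conjecture for Lie algebras of vector fields in every dimension. We also prove the conjecture for every Lie algebra having a subalgebra of finite codimension that contains no ideal of finite codimension.

\vspace{0.3cm}
\noindent{\it Keywords}: Witt superalgebra, tensor module, enveloping algebra, noetherian ring

\noindent{\it MSC2020}: 17B35, 17B65, 17B66, 16P40
\end{abstract}

\section{Introduction}
We write $\Z$ for the integers and $\C$ for the complex numbers. For $m,n\geq 0$, the Witt superalgebras $W_{m,n}^+$ and $W_{m,n}$ consist of the super-derivations of $\C[t_1,\dots,t_m]\otimes\Lambda(n)$ and of $\C[t_1^{\pm1},\dots,t_m^{\pm1}]\otimes\Lambda(n)$ respectively, where $\Lambda(n)$ is the exterior algebra on $n$ odd variables. The universal enveloping algebra of a Lie superalgebra $L$ is denoted by $U(L)$.

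The weight modules over these algebras are now well understood. For $n=0$, the simple Harish-Chandra modules were classified in \cite{Ma,BF,GS}. The super case was treated in \cite{LX,XL,BFIK,CLX}. Apart from modules of highest weight type, every simple module in these classifications is a subquotient of a tensor module $F(P,M)$, and Y. Xue and Y. Wang determined these subquotients in \cite{XW}. Much less is known about arbitrary modules. The first question about them is whether submodules of finitely generated modules are finitely generated, that is, whether the enveloping algebra is noetherian.

This is so for finite-dimensional Lie algebras. Whether it can happen for an infinite-dimensional one was asked by R. Amayo and I. Stewart in 1974 \cite{AS}. S. Sierra and C. Walton proved in \cite{SW1} that $U(W_{1,0})$ is not noetherian, and they conjectured that \emph{$U(L)$ is noetherian only if $\dim L<\infty$}. They gave a second proof for $W_{1,0}$ in \cite{SW2}, by computing the kernels of explicit homomorphisms. The conjecture has since been proved for the vector fields on an affine curve \cite{B} and their subalgebras \cite{BI}, for the full derivation algebra of a finitely generated commutative algebra \cite{BB}, and for simple $\Z^k$-graded Lie algebras \cite{AM}. For the related property of coherence, see \cite{ST}.

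We prove the conjecture for \emph{all} Lie superalgebras of algebraic, holomorphic or formal vector fields (Theorem \ref{main}). In particular, no infinite-dimensional subalgebra of $W_{m,n}$ has a noetherian enveloping algebra. This is deduced from a statement about abstract Lie algebras: \emph{if $U(L)$ is noetherian, then every subalgebra of finite codimension in $L$ contains an ideal of finite codimension} (Theorem \ref{codim}). We do not settle the conjecture in full. For example, our results say nothing about a simple Lie algebra without proper subalgebras of finite codimension.

The main difficulty is that a subalgebra of $W_{m,n}$ with $m\geq2$ is not given with a grading, a module structure over functions, or a list of relations. So one cannot compute in it, or point to a familiar subalgebra of it. We use polynomial identities instead, because they can be evaluated on any subalgebra. We find an identity that holds on a tensor module but fails on an extension of the trivial module by it, and we show that the ideal generated by this identity is not finitely generated as a right ideal. In one variable the standard identity of degree three works, and this reproves the theorem of Sierra and Walton in a few lines (Lemma \ref{line}). In several variables we obtain the identity from geometric invariant theory. The use of multiply alternating polynomials for Lie algebras of vector fields goes back to Yu. Razmyslov \cite{Ra}.

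Section 2 collects the notation and the known results that we need. In Section 3, we study annihilators of tensor modules and treat the dense subalgebras of the Lie algebras of Cartan type in Theorem \ref{dense}. In Section 4, we deduce Theorems \ref{codim} and \ref{main}. One verification, which depends on the Cartan type, is carried out in the Appendix.

\section{Preliminaries}
The ground field is $\C$ unless another field is named. Subalgebras of Lie superalgebras are $\Z_2$-graded. Noetherian means right noetherian; for enveloping algebras the antipode shows that the side does not matter.

\vspace{3mm}\noindent 2.1 {\bf Noetherian enveloping algebras.}
No novelty is claimed for the two lemmas of this subsection.

\begin{lemma}\label{basic}
Let $L$ be a Lie superalgebra such that $U(L)$ is noetherian.
\begin{itemize}
\item[(1)] The enveloping algebra of every subalgebra and of every quotient of $L$ is noetherian.
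\item[(2)] $L$ is finitely generated, so its dimension is at most countable.
\item[(3)] Every solvable subquotient of $L$ is finite-dimensional.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be a subalgebra. By the PBW Theorem, $JU(L)\cap U(H)=J$ for every right ideal $J$ of $U(H)$. This gives (1), the case of quotients being clear. Also $HU(L)\cap L=H$, so the subalgebras of $L$ satisfy the ascending chain condition. This gives (2), and it gives (3) for abelian subquotients. The derived series then gives (3) in general.
\end{proof}

\begin{lemma}\label{linear}
Let $\F\supset\C$ be a field and $L$ a $\C$-subalgebra of a finite-dimensional Lie algebra $\fa$ over $\F$. If $U(L)$ is noetherian, then $\dim_\C L<\infty$.
\end{lemma}
\begin{proof}
We may assume that $\F$ is algebraically closed and that $\fa=\F L$. The intersection of $L$ with the radical of $\fa$ is finite-dimensional by Lemma \ref{basic}(3). Projecting to the simple summands of the semisimple quotient, we may therefore assume that $\fa$ is simple.

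Let $R$ be the unital $\C$-subalgebra of $\End_\F\fa$ generated by $\ad L$. By Burnside's theorem, $\F R=\End_\F\fa$. So $R$ is a prime ring satisfying a polynomial identity, and its center $Z$ lies in $\F$. For $0\neq x\in L$, the space $Zx$ is an abelian subalgebra of $L$. Hence $Z$ is a finite-dimensional domain, that is, $Z=\C$. A prime ring with a polynomial identity whose center is a field is finite-dimensional over that field \cite{Ro}. Thus $R$ is finite-dimensional, and so is $L\cong\ad L$.
\end{proof}

\vspace{3mm}\noindent 2.2 {\bf Lie algebras of Cartan type.}
We let $\g=\bigoplus_{j\geq-2}\g_j$ denote one of the following graded Lie algebras, and put $\hat\g=\prod_j\g_j$.
\begin{itemize}
\item[(W)] The polynomial vector fields in $t_1,\dots,t_m$, where $m\geq2$ and $\deg t_i=1$. We write $\partial_i=\partial/\partial t_i$.
\item[(S)] The subalgebra of (W) formed by the fields of divergence zero.
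\item[(H)] The space $\C[p_1,q_1,\dots,p_l,q_l]/\C$, where $l\geq1$, with the bracket
$\{f,g\}=\sum_i(\partial_{q_i}f\,\partial_{p_i}g-\partial_{p_i}f\,\partial_{q_i}g)$.
\item[(K)] The space $\C[\tau,p_1,q_1,\dots,p_l,q_l]$, where $l\geq1$, with the bracket
$[f,g]=\{f,g\}+\Delta(f)\,\partial_\tau g-\partial_\tau f\,\Delta(g)$. Here $\Delta=2-\sum_i(p_i\partial_{p_i}+q_i\partial_{q_i})$.
\end{itemize}
In types (H) and (K), the component $\g_j$ consists of the polynomials of degree $j+2$, where $\deg p_i=\deg q_i=1$ and $\deg\tau=2$. Throughout, we set
$$\fv=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1,\qquad d=\dim\fv.$$

\vspace{3mm}\noindent 2.3 {\bf Subalgebras of finite codimension.}
Let $H$ be a subalgebra of finite codimension in a Lie algebra $L$ over any field. Put
\begin{equation}\label{chain}
H_{-1}=L,\qquad H_0=H,\qquad H_{j+1}=\{x\in H_j\mid [L,x]\subset H_j\}\quad(j\geq0).
\end{equation}
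These are subalgebras of finite codimension with $[H_i,H_j]\subset H_{i+j}$ for $i+j\geq-1$. Their formation commutes with extension of scalars. Their intersection is the largest ideal of $L$ contained in $H$, and it has finite codimension if and only if the chain (\ref{chain}) stabilizes. If the intersection is zero, then $L$ is dense in the linearly compact Lie algebra $\hat L=\varprojlim L/H_j$, and the closure of $H$ is an open subalgebra containing no nonzero ideal.

\begin{lemma}[Cartan and Guillemin; see \cite{G1,G2,Ka}]\label{CG}\
\begin{itemize}
\item[(1)] Let $\hat L$ be a linearly compact Lie algebra with an open subalgebra that contains no nonzero ideal. There is a finite chain of closed ideals $\hat L=I_0\supset I_1\supset\dots\supset I_s=0$ in which each $I_i/I_{i+1}$ is abelian or isomorphic to $\fs\,\hat\otimes\,\C[[y_1,\dots,y_c]]$, for some $c\geq0$ and some simple linearly compact Lie algebra $\fs$.
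\item[(2)] An infinite-dimensional linearly compact Lie algebra is simple if and only if it is isomorphic to $\C[[t]]\frac{d}{dt}$ or to one of the algebras $\hat\g$ of 2.2.
\end{itemize}
\end{lemma}

\vspace{3mm}\noindent 2.4 {\bf Unstable maps.}
Let $Z$ be a finite-dimensional rational $GL(\fv)$-module. A one-parameter subgroup $\lambda$ of $SL(\fv)$ defines a $\Z$-indexed increasing filtration of $\fv$, whose $b$-th step is the sum of the weight spaces of weight at most $b$. Let $Z_\lambda$ be the sum of the weight spaces of $\lambda$ in $Z$ of weight at most $0$. It depends only on this filtration. A linear map $w$ from $Z$ to a finite-dimensional space is called \emph{unstable} if $w(Z_\lambda)=0$ for some $\lambda$.

\begin{lemma}\label{git}
\begin{itemize}
\item[(1)] If $w\in Z^*$ is not unstable, there are $j\geq1$ and an $SL(\fv)$-invariant element $Q\in S^j(Z)$ with $Q(w)\neq0$.
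\item[(2)] Let $w$ be a nonzero unstable map, and let $G\subset GL(\fv)$ be a subgroup preserving $\ker w$. Then $w(Z_\lambda)=0$ for some $\lambda$ whose filtration of $\fv$ is $G$-stable.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) is the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}. For (2), let $\nu(\lambda)$ be the least weight of $\lambda$ on whose weight space $w$ is nonzero, and let $\|\lambda\|^2$ be the sum of the squares of the weights of $\lambda$ on $\fv$. By Kempf's theorem \cite{Ke}, the ratio $\nu(\lambda)/\|\lambda\|$ attains a positive maximum, and all indivisible $\lambda$ attaining it define the same filtration of $\fv$. The ratio depends only on $\lambda$ and $\ker w$, so it is unchanged when $\lambda$ is conjugated by $G$.
\end{proof}

\section{Annihilators of tensor modules}
Let $H$ be a subalgebra of finite codimension in a Lie algebra $L$, and let $V$ be a finite-dimensional $H$-module. We call
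$$F(V)=\Hom_{U(H)}(U(L),V),\qquad (xf)(u)=f(ux),$$
a tensor module. Suppose that $L=W_{m,0}^+$, that $H$ consists of the fields vanishing at the origin, and that $V$ is a $\mathfrak{gl}_m$-module. Then $F(V)$ is the module $F(P,V)$ of \cite{XW} with $P=\C[[t_1,\dots,t_m]]$.

All our examples of non-finitely generated ideals come from the following observation.

\begin{lemma}\label{crit}
Let $v$ be a vector in an $L$-module, and let $I$ be a two-sided ideal of $U(L)$ with $ILv=0$. If $I$ is finitely generated as a right ideal, then $Iv$ is a finite-dimensional submodule.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_s$ generate $I$ as a right ideal. We have $U(L)=\C+U(L)L$ and $u_iU(L)Lv\subset ILv=0$. So $Iv$ is spanned by $u_1v,\dots,u_sv$.
\end{proof}

\begin{lemma}\label{line}
Let $L$ be an infinite-dimensional subalgebra of $\C[[t]]\frac{d}{dt}$. Then the annihilator $I$ of $\C[[t]]$ in $U(L)$ is not finitely generated as a right ideal.
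\end{lemma}
\begin{proof}
Make $\C[[t]]\oplus\C v$ into an $L$-module by $(f\frac d{dt})g=fg'$ and $(f\frac d{dt})v=f'$. Then $ILv=0$. For $x_i=f_i\frac d{dt}\in L$, put
$$u=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}x_{\sigma(2)}x_{\sigma(3)}.$$
Every term of $x_1x_2x_3g$ has at most two derivatives on $f_1,f_2,f_3$ in total, so two of the $f_i$ are differentiated equally often. Hence $u\in I$. On the other hand, $x_1x_2x_3v=f_1f_2'f_3''+f_1f_2f_3'''$, so $uv$ is the Wronskian of $f_1,f_2,f_3$. If $f_1,f_2$ are fixed and linearly independent, the linear map $x_3\mapsto uv$ has a two-dimensional kernel. Thus $Iv$ is infinite-dimensional, and Lemma \ref{crit} applies.
\end{proof}

Expanding at $t_1=1$, we see that Lemma \ref{line} applies to $W_{1,0}$.

We turn to several variables, where we need a substitute for the standard polynomial. Let $\g$ and $\fv$ be as in 2.2. Let $\ff$ be the free Lie algebra on $\fv$, so that $U(\ff)$ is the tensor algebra $T(\fv)$. The inclusion $\fv\subset\g$ extends to homomorphisms $\ff\to\g$ and $T(\fv)\to U(\g)$, both denoted by $\rho$. Let $\ff^{(k)}$ be the span of the brackets of length at most $k$. It is a finite-dimensional $GL(\fv)$-module, and $\rho(\ff^{(k)})\subset\g_{\leq k}$.

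The next lemma is proved in the Appendix.

\begin{lemma}\label{stable}
For every $a\geq1$ there is $k\geq a$ such that the map $\ff^{(k)}\to\g_{\leq k}/\g_{<a}$ induced by $\rho$ is not unstable.
\end{lemma}

Let $\bar\pi:U(\g)\to U(\g_{\geq1})$ be the projection along $U(\g)\g_{\leq0}$.

\begin{lemma}\label{theta}
There are $r\geq1$ and $\Theta\in T(\fv)$ such that $g\Theta=(\det g)^r\Theta$ for all $g\in GL(\fv)$, and $\bar\pi\rho(\Theta)\notin\C$.
\end{lemma}
\begin{proof}
Put $a_1=1$. For $i=1,\dots,d^2$, choose $k_i\geq a_i$ by Lemma \ref{stable} and put $a_{i+1}=k_i+1$. Let $k=k_{d^2}$, and let $X$ be the space of linear forms on $\g_{\leq k}$ that vanish on $\g_{\leq0}$.

\underline{Claim}. There is $\chi\in X$ such that the linear form $\chi\rho$ on $\ff^{(k)}$ is not unstable.

Let $\lambda$ be a one-parameter subgroup of $SL(\fv)$. For each $i$ there is $f_i\in\ff^{(k_i)}_\lambda\subset\ff^{(k)}_\lambda$ such that the top degree of $\rho(f_i)$ lies in $[a_i,k_i]$. These intervals are disjoint, so the $\rho(f_i)$ are linearly independent modulo $\g_{\leq0}$. Therefore the forms $\chi\in X$ vanishing on $\rho(\ff^{(k)}_\lambda)$ make up a subspace of codimension at least $d^2$.

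Fix a maximal torus of $SL(\fv)$. For $\lambda$ in this torus, $\ff^{(k)}_\lambda$ is a sum of weight spaces of the torus, so only finitely many subspaces $Y$ arise in this way. For arbitrary $\lambda$, the space $\ff^{(k)}_\lambda$ has the form $gY$ with $g\in SL(\fv)$. For each $Y$, the variety
$$\{(g,\chi)\in SL(\fv)\times X\mid\chi\rho(gY)=0\}$$
has dimension at most $(d^2-1)+(\dim X-d^2)<\dim X$. So the projections of these varieties do not cover $X$, which proves the Claim.

By Lemma \ref{git}(1), there is an $SL(\fv)$-invariant $Q\in S^j(\ff^{(k)})$, with $j\geq1$, such that $Q(\chi\rho)\neq0$. Passing to a component, we may assume that $Q$ is homogeneous with respect to $\fv$. Then $GL(\fv)$ acts on $Q$ by $\det^r$ for some $r\geq1$. Let $\Theta\in U(\ff)$ be the symmetrization of $Q$. The element $\bar\pi\rho(\Theta)$ has PBW length at most $j$. Its symbol in $S^j(\g_{\geq1})$ is the image of $\rho(Q)$ in $S^j(\g/\g_{\leq0})$, which does not vanish at $\chi$.
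\end{proof}

\begin{lemma}\label{several}
Let $L$ be a dense subalgebra of $\hat\g$. Then $U(L)$ has a two-sided ideal that annihilates a tensor module and is not finitely generated as a right ideal.
\end{lemma}
\begin{proof}
Put $L_j=L\cap\prod_{i\geq j}\g_i$. By density, $\gr L=\g$. Let $U_{[j]}\subset U(L)$ be the span of the products $x_1\cdots x_s$ with $x_i\in L_{j_i}$ and $\sum j_i\geq j$. There is a natural homomorphism of graded algebras $U(\g)\to\gr U(L)$. Put $B=U(L_1)$, and define ideals $B_{[j]}$ of $B$ in the same way, using only $j_i\geq1$. Then $B_{[1]}$ is the augmentation ideal, and $\gr B=U(\g_{\geq1})$ by the PBW Theorem.

Lift a homogeneous basis of $\g_{\leq0}$ to elements $c_1,\dots,c_N$ of $L$ of the corresponding filtration degrees. The ordered monomials $c^{\bf a}$ form a basis of $U(L)$ as a left $B$-module. Let $\pi:U(L)\to B$ take the coefficient of $1$. Reordering a product does not lower its filtration degree, so $U_{[j]}\subset\sum_{\bf a}B_{[j-\deg c^{\bf a}]}c^{\bf a}$. Since $\deg c^{\bf a}\leq0$, we get
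\begin{equation}\label{pbw}
U_{[j]}\subset B_{[j]}U(L),\qquad \pi(U_{[j]})\subset B_{[j]}.
\end{equation}
The composite $U(\g)\to\gr U(L)\to\gr B$, where the second map is induced by $\pi$, is $\bar\pi$.

Take $\Theta$ and $r$ from Lemma \ref{theta}. For a linear map $\alpha:\fv\to L$, let $\Theta(\alpha)\in U(L)$ be the image of $\Theta$ under the algebra homomorphism extending $\alpha$. Then
\begin{equation}\label{semi}
\Theta(\alpha g)=(\det g)^r\Theta(\alpha),\qquad g\in GL(\fv).
\end{equation}
Fix $\alpha_0:\fv\to L$ that maps each $\g_j\subset\fv$ into $L_j$ and induces the identity of $\g_j$. We identify $L/L_2$ with $\fv$ by means of $\alpha_0$, and write $\bar x\in\fv$ for the class of $x\in L$. Each $\alpha$ thus gives $\bar\alpha\in\End\fv$. Put
$$\mu=r\sum_{j\leq1}j\dim\g_j.$$

\underline{Claim} 1. For every $\alpha$ we have $\Theta(\alpha)\in U_{[\mu]}$ and
$$\Theta(\alpha)\equiv(\det\bar\alpha)^r\,\Theta(\alpha_0)\pmod{U_{[\mu+1]}}.$$
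Moreover, $\mu\geq1$ and $\pi(\Theta(\alpha_0))\notin B_{[\mu+1]}$.

Write $\Theta$ as a combination of words in a homogeneous basis of $\fv$. Since the diagonal torus acts on $\Theta$ by $\det^r$, each letter occurs exactly $r$ times in each word. So $\rho(\Theta)$ is homogeneous of degree $\mu$, the element $\Theta(\alpha_0)$ lies in $U_{[\mu]}$, and its class modulo $U_{[\mu+1]}$ is the image of $\rho(\Theta)$. The last two assertions now follow from Lemma \ref{theta}.

Suppose that $\bar\alpha$ is invertible. Then $\alpha=(\alpha_0+\beta)\bar\alpha$ for some $\beta:\fv\to L_2$. All letters have degree at most $1$, so each term of $\Theta(\alpha_0+\beta)$ that involves $\beta$ lies in $U_{[\mu+1]}$. The congruence then follows from (\ref{semi}). For general $\alpha$, apply this to $\alpha+\epsilon\alpha_0$ for all but finitely many $\epsilon\in\C$, and note that both sides are polynomial in $\epsilon$. Claim 1 is proved.

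Let $I$ be the two-sided ideal generated by all the $\Theta(\alpha)$. For $y\in L$ we have
\begin{equation}\label{der}
[y,\Theta(\alpha)]=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\Theta(\alpha+\epsilon\,(\ad y)\alpha).
\end{equation}
So the span of the $\Theta(\alpha)$ is stable under $\ad L$, and it generates $I$ as a right ideal. By Claim 1 and (\ref{pbw}),
\begin{equation}\label{I}
I\subset B_{[\mu]}U(L).
\end{equation}
Consider the finite-dimensional $L_1$-modules
$$V=B/B_{[\mu+1]}\ \supset\ V_+=B_{[1]}/B_{[\mu+1]},$$
and the corresponding tensor modules $F(V)\supset F(V_+)$, formed with $H=L_1$. Define $v\in F(V)$ by $v(u)=\pi(u)+B_{[\mu+1]}$.

\underline{Claim} 2. We have $I\,F(V_+)=0$ and $Lv\subset F(V_+)$. In particular, $ILv=0$.

Let $f\in F(V_+)$, $w\in I$ and $u\in U(L)$. Since $uw\in I$, (\ref{I}) gives
$$(wf)(u)=f(uw)\in B_{[\mu]}V_+=0.$$
The map $\pi$ preserves the augmentation, so $(yv)(u)=v(uy)\in V_+$ for $y\in L$. Claim 2 is proved.

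Now suppose that $I$ is finitely generated as a right ideal. By Lemma \ref{crit}, the module $Iv$ is finite-dimensional. Hence it is annihilated by an ideal $\fa$ of finite codimension in $L$. The closure of $\fa$ is a nonzero ideal of the simple Lie algebra $\hat\g$, so $\fa$ is dense in $\hat\g$.

Let $y\in\fa$. Then $y\,\Theta(\alpha)v=0$, and $\Theta(\alpha)\,yv=0$ by Claim 2. Thus $[y,\Theta(\alpha)]v=0$. We evaluate this function at $1\in U(L)$. By Claim 1 and (\ref{pbw}),
$$(\Theta(\alpha)v)(1)=(\det\bar\alpha)^r\,\xi,\qquad\text{where }\ \xi=\pi(\Theta(\alpha_0))+B_{[\mu+1]}\neq0.$$
So (\ref{der}) shows that
$$\operatorname{tr}\overline{(\ad y)\alpha}=0\qquad\text{whenever }\bar\alpha=\mathrm{id}.$$
Apply this to $\alpha_0$ and to the map $x\mapsto\alpha_0(x)+\ell(x)z$, where $\ell\in\fv^*$ and $z\in L_2$. Subtracting, we get $\ell(\overline{[y,z]})=0$. Since $\ell$ is arbitrary, $[\fa,L_2]\subset L_2$. By density, $\prod_{i\geq2}\g_i$ is then an ideal of $\hat\g$, which is a contradiction.
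\end{proof}

\begin{theorem}\label{dense}
Let $L$ be a dense subalgebra of an infinite-dimensional simple linearly compact Lie algebra. Then some two-sided ideal of $U(L)$ is not finitely generated as a right ideal. In particular, $U(L)$ is not noetherian.
\end{theorem}
\begin{proof}
Combine Lemma \ref{CG}(2) with Lemmas \ref{line} and \ref{several}.
\end{proof}

\section{Lie superalgebras of vector fields}

\begin{lemma}\label{overC}
Let $L$ be a Lie algebra such that $U(L)$ is noetherian. Then every subalgebra $H$ of finite codimension contains an ideal of finite codimension in $L$.
\end{lemma}
\begin{proof}
Factoring out the largest ideal contained in $H$, we may assume that this ideal is zero. We must show that $\dim L<\infty$. Suppose not. Let $\hat L$ be the completion of 2.3, and take a chain of ideals as in Lemma \ref{CG}(1). Let $i$ be the least index for which $I_i/I_{i+1}$ is infinite-dimensional. Then $I_i$ is closed and of finite codimension, hence open. So $L\cap I_i$ is dense in $I_i$, and its image $L'$ in $I_i/I_{i+1}$ is dense and infinite-dimensional. By Lemma \ref{basic}(1), $U(L')$ is noetherian.

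By Lemma \ref{basic}(3), $I_i/I_{i+1}$ is not abelian. So it is $\fs\,\hat\otimes\,\C[[y_1,\dots,y_c]]$ with $\fs$ simple. If $\dim\fs<\infty$, then $L'$ lies in a finite-dimensional Lie algebra over the fraction field of $\C[[y_1,\dots,y_c]]$, which contradicts Lemma \ref{linear}. If $\dim\fs=\infty$, then setting $y_1=\dots=y_c=0$ maps $L'$ onto a dense subalgebra of $\fs$, which contradicts Theorem \ref{dense}.
\end{proof}

In order to work at the generic point of a variety, we need this result over extension fields as well.

\begin{theorem}\label{codim}
Let $L$ be a Lie algebra such that $U(L)$ is noetherian, and let $\F\supset\C$ be a field. Then every $\F$-subalgebra $\mathcal H$ of finite codimension in $\F\otimes L$ contains an ideal of $L$ that has finite codimension in $L$.
\end{theorem}
\begin{proof}
By Lemma \ref{basic}(2), $L$ has a basis that is at most countable. Its structure constants lie in a countable field $\F_0\subset\C$. Let $L^\circ$ be the $\F_0$-span of this basis. The space $\mathcal H$ is the common kernel of finitely many linear forms. Their values on the basis generate, together with $\F_0$, a countable field $\F_1\subset\F$. So $\mathcal H=\F\otimes_{\F_1}\mathcal H^\circ$ for a subalgebra $\mathcal H^\circ$ of finite codimension in $\F_1\otimes_{\F_0}L^\circ$.

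The field $\C$ is algebraically closed and has infinite transcendence degree over $\F_0$. Hence there is an $\F_0$-embedding $\F_1\to\C$. Using it, we obtain a subalgebra $H=\C\otimes_{\F_1}\mathcal H^\circ$ of finite codimension in $\C\otimes_{\F_0}L^\circ=L$. By Lemma \ref{overC}, the chain (\ref{chain}) stabilizes for $H$. Since it commutes with extension of scalars, it stabilizes for $\mathcal H^\circ$ and for $\mathcal H$. Thus $\mathcal H$ contains an ideal $\mathcal C$ of finite codimension in $\F\otimes L$. By Lemma \ref{linear}, the image of $L$ in $(\F\otimes L)/\mathcal C$ is finite-dimensional over $\C$. So $L\cap\mathcal C$ is the required ideal.
\end{proof}

\begin{lemma}\label{field}
Let $\F\supset\C$ be a field and $L$ a subalgebra of $\Der_\C\F$ with $\dim_\F\F L<\infty$. If $U(L)$ is noetherian, then $\dim_\C L<\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the kernel of the multiplication map $\F\otimes L\to\F L$. It has finite codimension. Let $\sum a_i\otimes x_i$ and $\sum b_j\otimes y_j$ belong to $\mathcal H$. Then the derivations $x=\sum a_ix_i$ and $y=\sum b_jy_j$ vanish, so
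$$\sum_{i,j}a_ib_j[x_i,y_j]=[x,y]-\sum_jx(b_j)y_j+\sum_iy(a_i)x_i=0.$$
Hence $\mathcal H$ is a subalgebra. Since $\mathcal H\cap L=0$, the lemma follows from Theorem \ref{codim}.
\end{proof}

We call a supercommutative superalgebra $A$ noetherian if $A_{\bar0}$ is a noetherian ring and $A_{\bar1}$ is a finitely generated $A_{\bar0}$-module.

\begin{theorem}\label{main}
Let $A$ be a noetherian supercommutative superalgebra, and let $L$ be a subalgebra of $\Der A$ contained in a finitely generated $A$-submodule of $\Der A$. Then $U(L)$ is noetherian if and only if $L$ is finite-dimensional. This applies in particular to every subalgebra of
\begin{itemize}
\item[(1)] $\Der A$ with $A$ finitely generated, for example $W_{m,n}^+$ and $W_{m,n}$;
\item[(2)] the formal vector fields in $m$ even and $n$ odd variables;
\item[(3)] the holomorphic vector fields on a connected complex supermanifold.
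\end{itemize}
\end{theorem}
\begin{proof}
In cases (1) and (2), the derivations form a finitely generated module. Case (3) follows by passing to germs at a point, which is injective. The enveloping algebra of a finite-dimensional Lie superalgebra is noetherian by the PBW Theorem. Assume conversely that $U(L)$ is noetherian.

\underline{Claim} 1. $L_{\bar0}$ is finite-dimensional.

Let $\mathfrak p$ be a minimal prime of $A_{\bar0}$. In characteristic zero it is stable under derivations \cite[3.3.3]{D}. So $L_{\bar0}$ acts on the fraction field $\F$ of $A_{\bar0}/\mathfrak p$. The $A_{\bar0}$-module $A_{\bar0}L_{\bar0}$ is finitely generated, so the image of $L_{\bar0}$ spans a finite-dimensional $\F$-space. By Lemma \ref{field}, this image is finite-dimensional over $\C$. There are finitely many minimal primes. Hence a subalgebra $L'$ of finite codimension in $L_{\bar0}$ maps $A$ into its nilradical $\fn$.

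The ideal $\fn$ is nilpotent, and $L'$ acts $A/\fn$-linearly on each of the finitely generated $A/\fn$-modules $\fn^j/\fn^{j+1}$. Let $M\neq0$ be any finitely generated $A/\fn$-module, and let $\mathfrak q$ be maximal among its associated primes. The submodule $\{x\in M\mid\mathfrak qx=0\}$ is nonzero, stable under all endomorphisms of $M$, and torsion-free over $(A/\fn)/\mathfrak q$. Repeating this in the quotient, we obtain a finite $L'$-stable filtration of $A$ in which each factor is a finitely generated torsion-free module over a domain, and $L'$ acts linearly on it. By Lemma \ref{linear}, the image of $L'$ on each factor is finite-dimensional. The elements of $L'$ acting by zero on all the factors form a nilpotent Lie algebra, which is finite-dimensional by Lemma \ref{basic}(3). Claim 1 follows.

\underline{Claim} 2. $L_{\bar1}$ is finite-dimensional.

Suppose not, and let $Y\subset L_{\bar1}$ be a finite-dimensional subspace with $[Y,Y]=0$. By Claim 1, the space $\{x\in L_{\bar1}\mid[x,Y]=0\}$ has finite codimension. So a complement of $Y$ in it is infinite-dimensional. On this complement, the equation $[x,x]=0$ amounts to finitely many homogeneous quadratic equations, and hence has a nonzero solution. Thus $Y$ can always be enlarged, and $L$ has an infinite-dimensional abelian subalgebra. This contradicts Lemma \ref{basic}(3).
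\end{proof}

We end with three consequences for Lie algebras that are not presented as algebras of vector fields.

\begin{corollary}
Let $L$ be a Lie algebra such that $U(L)$ is noetherian.
\begin{itemize}
\item[(1)] If $L$ is simple and has a proper subalgebra of finite codimension, then $\dim L<\infty$.
\item[(2)] If $L$ is a Lie subalgebra of a Poisson algebra that is finitely generated as a commutative algebra, then $\dim L<\infty$.
\item[(3)] If $\chi\in L^*$ and the bilinear form $\chi([x,y])$ has finite rank, then $\chi$ factors through a finite-dimensional quotient Lie algebra of $L$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (1) is immediate from Lemma \ref{overC}. In (2), $L$ acts on the Poisson algebra by derivations with abelian kernel, so Theorem \ref{main} and Lemma \ref{basic}(3) apply. In (3), the radical of the form is a subalgebra of finite codimension, so it contains an ideal $\fa$ of finite codimension. Then $\chi$ vanishes on the ideal $[\fa,\fa]$, which has finite codimension by Lemma \ref{basic}(3).
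\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\noindent{\bf Proof of Lemma \ref{stable}.}
Let $G=\C^*\times SL_m$ in types (W) and (S), and $G=\C^*\times Sp_{2l}$ in types (H) and (K). This group acts on $\g$ by graded automorphisms, with $\C^*$ acting through the grading. We have
\begin{equation}\label{dec}
\fv=\g_{-2}\oplus\g_{-1}\oplus\g_0'\oplus\g_0''\oplus\g_1'\oplus\g_1'',
\end{equation}
where the summands are as follows.
\begin{itemize}
\item In types (W) and (S), $\g_0'$ and $\g_1'$ consist of the fields of divergence zero. In types (H) and (K), they consist of the quadratic and the cubic polynomials in the $p_i,q_i$.
\item In type (W), put $e=\sum t_i\partial_i$. Then $\g_0''=\C e$ and $\g_1''=\sum\C t_ie$.
\item In type (K), put $e=\tau$. Then $\g_0''=\C e$, $\g_1''=\tau\g_{-1}$ and $\g_{-2}=\C1$.
\end{itemize}
The summands not listed for a given type, other than $\g_{-1}$, are zero. We omit them below, together with every term that refers to them. The remaining summands are simple and pairwise non-isomorphic $G$-modules. Denote their dimensions by $d_{-2},d_{-1},d_0',d_0'',d_1',d_1''$. In types (W) and (S), $d_1'=m^2(m+1)/2-m>m$. In types (H) and (K), $d_1'=\binom{2l+2}{3}>2l+1$, and $d_1''=2l$ in type (K). Hence
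\begin{equation}\label{dims}
d_1'>d_{-1}+d_{-2},\qquad d_1''>d_{-2}.
\end{equation}

We use the following elements, where $j\geq1$.
$$\begin{array}{c|ccccc}
 & z_j\in\g_j & y'\in\g_1' & y''\in\g_1'' & h\in\g_0' & x\in\g_{-1}\\ \hline
\text{(W), (S)} & t_1^{j+1}\partial_2 & t_1^2\partial_1-2t_1t_2\partial_2 & t_1e & t_1\partial_1-t_2\partial_2 & \partial_1\\
\text{(H), (K)} & p_1^{j+2} & p_1^2q_1 & \tau p_1 & p_1q_1 & q_1
\end{array}$$
Note that $z_1\in\g_1'$. A direct calculation gives
\begin{equation}\label{br}
\begin{gathered}
{}[y',z_j]\in\C^*z_{j+1},\qquad [y'',z_j]=jz_{j+1},\\
[h,z_j]=(j+2)z_j,\qquad [e,z_j]=jz_j,\qquad [x,y']=2h,
\end{gathered}
\end{equation}
and $[1,\tau q_1]=2x$ in type (K). In particular, $z_a$ is a nonzero multiple of $(\ad y')^{a-1}z_1$.

Fix $a\geq1$, and suppose that the map $w_k:\ff^{(k)}\to\g_{\leq k}/\g_{<a}$ is unstable for every $k\geq a$. It is nonzero, since $z_a\in\rho(\ff^{(k)})$, and its kernel is $G$-stable. By Lemma \ref{git}(2), $w_k$ vanishes on $\ff^{(k)}_\lambda$ for some $\lambda$ whose filtration of $\fv$ is $G$-stable. Each step of this filtration is a sum of summands of (\ref{dec}). Let $\omega_k(\fu)$ be the step at which the summand $\fu$ first appears. Then $\omega_k\neq0$ and $\sum_\fu\omega_k(\fu)\dim\fu=0$. Moreover, suppose that an iterated bracket of $s\leq k$ elements, taken from summands $\fu_1,\dots,\fu_s$, is a nonzero element of $\g$ of degree at least $a$. Then $\omega_k(\fu_1)+\dots+\omega_k(\fu_s)>0$.

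Rescale each $\omega_k$ by a positive number to have norm one, and pass to a convergent subsequence. The limit $\omega$ is a nonzero real function on the set of summands, with $\sum_\fu\omega(\fu)\dim\fu=0$, and
\begin{equation}\label{pos}
\omega(\fu_1)+\dots+\omega(\fu_s)\geq0
\end{equation}
for every iterated bracket as above, now of arbitrary length. Denote the values of $\omega$ by $\omega_{-2},\omega_{-1},\omega_0',\omega_0'',\omega_1',\omega_1''$.

Let $b$ be one of the expressions
$$y',\qquad y'',\qquad h,\qquad e,\qquad [x,y'],\qquad [[1,\tau q_1],y'],$$
the last one in type (K) only. By (\ref{br}), $(\ad b)^j(\ad y')^{a-1}z_1$ is nonzero and has degree at least $a$ for all $j\geq0$. Apply (\ref{pos}) to it, divide by $j$, and let $j\to\infty$. We find that each of the numbers
\begin{equation}\label{six}
\omega_1',\qquad\omega_1'',\qquad\omega_0',\qquad\omega_0'',\qquad\omega_{-1}+\omega_1',\qquad\omega_{-2}+\omega_1'+\omega_1''
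\end{equation}
is non-negative. On the other hand,
\begin{align*}
0=\sum_\fu\omega(\fu)\dim\fu
={}&(d_1'-d_{-1}-d_{-2})\,\omega_1'+(d_1''-d_{-2})\,\omega_1''+d_0'\omega_0'+d_0''\omega_0''\\
&+d_{-1}(\omega_{-1}+\omega_1')+d_{-2}(\omega_{-2}+\omega_1'+\omega_1'').
\end{align*}
All the coefficients here are positive by (\ref{dims}). So all the numbers (\ref{six}) vanish. Hence $\omega=0$, which is a contradiction. \qed

\end{document}
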